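\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Upper bounds for the first eigenvalue of a triangle]{Siudeja's conjecture and a sharp upper bound for the first eigenvalue of a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first Dirichlet eigenvalue of a triangle with area $A$ and perimeter $L$ is at most
$\frac{\pi^2L^2}{12A^2}+\frac{\sqrt3\pi^2}{3A}$, as conjectured by Siudeja in 2006. We also prove an upper bound
which is an equality for the equilateral triangle and has the correct first two asymptotic terms for tall isosceles
triangles. This answers a question raised in the same paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a triangle with area $A$ and perimeter $L$, and let $\lambda_T$ be the first eigenvalue of its Dirichlet
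Laplacian. We prove two upper bounds.

\begin{thm}\label{one}
Every triangle satisfies
\begin{equation}\label{conj}
\lambda_T\le \frac{\pi^2L^2}{12A^2}+\frac{\sqrt3\pi^2}{3A}.
\end{equation}
Equality holds if and only if $T$ is equilateral.
\end{thm}

For the second bound, let $a_1=-2.338107\ldots$ be the first zero of the Airy function, and put
$$c=|a_1|\Big(\frac\pi2\Big)^{4/3}\approx4.2693,\qquad
b=12\sqrt3-\Big(\frac{7\sqrt3\pi^2}{12c}\Big)^3\approx8.042.$$

\begin{thm}\label{two}
Every triangle satisfies
\begin{equation}\label{airy}
\lambda_T\le \frac{\pi^2L^2}{16A^2}+c\,\frac{(L^2-bA)^{1/3}}{A^{4/3}}.
\end{equation}
Equality holds if and only if $T$ is equilateral. For isosceles triangles with apex angle tending to $0$, the two
sides differ by $O(1/A)$. In particular, $\pi^2/16$ cannot be decreased for any choice of $c$ and $b$; then $c$ cannot
be decreased for any choice of $b$; and then $b$ cannot be increased.
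\end{thm}

Siudeja \cite{S} proved that $\lambda_T\le\pi^2L^2/(9A^2)$, complementing Makai's bound
$\lambda_T\ge\pi^2L^2/(16A^2)$ from \cite{M}. Each of our theorems is strictly stronger than Siudeja's for every
non-equilateral triangle. Guided by the numerical work of Antunes and Freitas \cite{AF}, he conjectured \eqref{conj}
together with the lower bound
$$\lambda_T\ge\frac{\pi^2L^2}{16A^2}+\frac{7\sqrt3\pi^2}{12A}.$$
Endo, Liu and Mariano \cite{ELM} recently gave a computer-assisted proof of this lower bound. As far as we know, the
upper bound had remained open. Theorem \ref{one} and their result together settle the whole conjecture. We do not use
\cite{ELM} in our proofs.

Siudeja also pointed out the lack of an upper bound that is accurate both for the equilateral triangle and for tall
triangles, and observed that no combination of $L^2/A^2$ and $1/A$ can provide one. Theorem \ref{two} gives such a
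bound. The role of the Airy zero in the asymptotics of thin triangles is known from the work of Freitas \cite{F2}.
What is new here is that the asymptotic constant is admissible for all triangles, in a bound involving only $A$ and
$L$. Bounds in terms of other geometric quantities can be found in \cite{F,F2,FS,S2}.

We do not claim that $\pi^2/12$ is the least $\theta$ for which
$$\lambda_T\le\frac{4\pi^2}{\sqrt3A}+\theta\,\frac{L^2-12\sqrt3A}{A^2}$$
always holds. According to \cite{S}, this fails for $\theta=\pi^2/13$. We also expect, but do not prove, that a tall
isosceles triangle maximizes $\lambda_T$ when both $A$ and $L$ are given.

The two theorems are proved together. Near the equilateral triangle we multiply its eigenfunction by a quadratic
polynomial (Section 3). For intermediate triangles we observe that, in suitable coordinates, the triangles for which a
given test function proves both bounds form a convex set. It is then enough to evaluate nineteen test functions at a
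few points each (Section 4). For thin triangles we use a Bessel test function and symmetrization (Section 5). The
numerical work consists of evaluating elementary closed expressions, and no eigenvalue is computed numerically.

\section{Test functions and notation}

Put
$$\mu=\frac{\lambda_TA}{\pi^2},\qquad n=\frac{L^2}{8A}\ge n_0=\frac{3\sqrt3}2,\qquad
\kappa=\frac{2c}{\pi^2}\approx0.865143.$$
With $b/8\approx1.00525$, the inequalities \eqref{conj} and \eqref{airy} say that $\mu$ is at most
$$\Phi_1(n)=\frac{2n}3+\frac1{\sqrt3}\qquad\text{and}\qquad
\Phi_2(n)=\frac n2+\kappa\Big(n-\frac b8\Big)^{1/3},$$
respectively. At $n_0$ both functions equal $4/\sqrt3$, which is the value of $\mu$ for the equilateral triangle. The
concave function $\Phi_2-\Phi_1$ is positive at $4$ and negative at $5$. Hence $\Phi=\min(\Phi_1,\Phi_2)$ satisfies
\begin{equation}\label{cross}
\Phi=\Phi_1\ \text{ on }[n_0,4],\qquad \Phi=\Phi_2\ \text{ on }[5,\infty).
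\end{equation}
We must show that $\mu<\Phi(n)$ for every non-equilateral triangle.

Let $\ell_i$ be the length of the side opposite to the $i$-th vertex. We describe $T$ by $x=(x_1,x_2,x_3)$, where
$x_1=(\ell_2^2+\ell_3^2-\ell_1^2)/2$ and cyclically. Then $\ell_1^2=x_2+x_3$ and $4A^2=x_1x_2+x_2x_3+x_3x_1$. The
triangles fill an open circular cone, on which $A$ is concave.

Let $\theta_1,\theta_2,\theta_3$ be the barycentric coordinates, scaled to have sum $\pi$. Write
$D_1=\partial_{\theta_2}-\partial_{\theta_3}$ and cyclically, and let $\langle\cdot\rangle$ be the mean over the
triangle. For a function $v$ of $\theta$ vanishing on the boundary, set
$$M(v)=\langle v^2\rangle,\qquad Q_i(v)=\langle(D_iv)^2\rangle,\qquad q_i(v)=Q_i(v)/M(v).$$
These numbers do not depend on $T$. The side vectors $e_i$ satisfy $e_i\cdot\nabla=\pm\pi D_i$ and
$\sum x_i(e_i\cdot\xi)^2=4A^2|\xi|^2$ for all $\xi$. So the Rayleigh principle gives $4A\mu\le x\cdot q(v)$. Linear
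bounds of this kind are classical, see \cite{PSch}. We call $v$ \emph{good} at $x$ if
$$x\cdot q(v)<\Psi(x):=4A\,\Phi(n).$$
This implies $\mu<\Phi(n)$.

\begin{lem}\label{convex}
For each $v$, the set of points at which $v$ is good is convex.
\end{lem}
\begin{proof}
Each product $\ell_i\ell_j$ is a geometric mean of positive linear functions of $x$, so $L^2$ is concave. For
$n\ge n_0$ we have
$$\Phi_2-n\Phi_2'=\kappa(n-b/8)^{-2/3}(2n/3-b/8)>0.$$
Thus on $[n_0,\infty)$ the function $\Phi$ is an infimum of affine functions $a+a'n$ with $a,a'>0$. Therefore $\Psi$
is the infimum of the concave functions $4aA+a'L^2/2$, and is concave.
\end{proof}

The same calculation shows that $\Phi_1(n)/n$ and $\Phi_2(n)/n$ are strictly decreasing, which is the comparison with
\cite{S} made in the introduction.

Let $T(u,h)$ be the triangle with vertices $(1,0)$, $(0,0)$, $(u,h)$, in this order. For this triangle $A=h/2$ and
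\begin{equation}\label{chart}
\begin{gathered}
x=\big(1-u,\ u,\ h^2-u(1-u)\big),\qquad \Psi=2h\,\Phi\Big(\frac{L^2}{4h}\Big),\\
L=1+\sqrt{u^2+h^2}+\sqrt{(1-u)^2+h^2}.
\end{gathered}
\end{equation}
Ordering the sides so that $\ell_1\le\ell_2\le\ell_3$, we see that every triangle is similar to some $T(u,h)$ with
\begin{equation}\label{chamber}
0<u\le1/2,\qquad u^2+h^2\le2u.
\end{equation}

We use two families of test functions. The first is spanned by
\begin{align*}
E&=\sin2\theta_1+\sin2\theta_2+\sin2\theta_3,\\
R&=\sin2\theta_1\sin\theta_2+\sin\theta_1\sin2\theta_2,\\
H&=\sin3\theta_1\sin\tfrac{\theta_2}3+\sin2\theta_1\sin\tfrac{4\theta_2}3+\sin\theta_1\sin\tfrac{5\theta_2}3,
\end{align*}
and by $H'$, which is $H$ with $\theta_3$ in place of $\theta_2$. These are the first eigenfunctions of the
equilateral, right isosceles and half-equilateral triangles. The idea of transplanting and combining such functions
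comes from \cite{F,S}. The bilinear forms of $M$ and $Q_i$ on them are integrals of products of sines and cosines.
Their values, with error below $10^{-5}$, are
$$\begin{array}{c|cccc}
 &M&Q_1&Q_2&Q_3\\\hline
E,E&1.5&4&4&4\\
E,R&0.84883&2.12207&2.12207&2.54648\\
R,R&0.5&1.25&1.25&1.77949\\
E,H&0.99748&2.17829&2.77496&3.02660\\
R,H&0.59060&1.27964&1.67338&2.11509\\
H,H&0.75&1.47828&2.56517&2.99266\\
H,H'&0.73956&1.41772&2.64938&2.64938
\end{array}$$
The rows for $E,H'$ and $H',H'$ follow by exchanging $Q_2$ and $Q_3$. The pair $R,H'$ is not needed. The entries not
involving $R$ can also be read from the exact expression (2.9) in the arXiv version of \cite{S}.

The second family has the form customary for thin domains, compare \cite{FrS}. Fix $0\le w<1$. On $T(w,1)$, with
Cartesian coordinates $(\xi,y)$, let $t=t(\xi)$ be the length of the vertical section. Given functions $f_1,f_2$ on
$[0,1]$ with $f_1(1)=f_2(1)$, we denote by $(w;f_1,f_2)$ the function equal to
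$$f_i(t)\sqrt{2/t}\,\sin(\pi y/t),$$
where $i=1$ for $\xi>w$ and $i=2$ for $\xi<w$. If $w=0$ we take $f_2=0$ and omit the terms involving it. Our $f_i$
vanish to order at least three at $0$, so this function is Lipschitz and vanishes on the boundary. Let
$k=\pi^2/3+1/4$ and
$$N_i=\int_0^1f_i^2\,dt,\qquad P_i=\int_0^1\frac{f_i^2}{t^2}\,dt,\qquad G_i=\int_0^1(f_i')^2dt+kP_i,$$
$$N=(1-w)N_1+wN_2,\qquad K=\frac1{\pi^2}\Big(\frac{G_1}{1-w}+\frac{G_2}w\Big).$$
Integrating first in $y$, we find for $v=(w;f_1,f_2)$ that
\begin{equation}\label{slices}
\begin{gathered}
\int v^2=N,\qquad \int v_y^2=\pi^2\big((1-w)P_1+wP_2\big),\\
\int v_\xi^2=\pi^2K,\qquad \int v_\xi v_y=\frac{\pi^2}2(P_1-P_2).
\end{gathered}
\end{equation}
The map $(\xi,y)\mapsto(\xi+(u-w)y,hy)$ takes $T(w,1)$ to $T(u,h)$. It follows that
$N\,x\cdot q=(1-u)P_1+uP_2+K\big(h^2+(u-w)^2\big)$, that is,
\begin{equation}\label{q}
q(v)=\frac1N\big(P_1+Kw^2,\ P_2+K(1-w)^2,\ K\big).
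\end{equation}

Finally, define $\tau\in[0,1)$ by
$$\tau^2=1-\frac{12A^2}{(x_1+x_2+x_3)^2}=1-\frac{3h^2}{(1-u+u^2+h^2)^2}.$$
It vanishes only for equilateral triangles, and its sublevel sets in $x$ are convex cones. The next three sections
treat three cases which together exhaust \eqref{chamber}.

\section{Case: $0<\tau\le0.42$}

Rescale so that $x_i=1+\eps_i$ with $\sum\eps_i=0$. Then $\sum\eps_i^2=6\tau^2$, $\sum\eps_i^4=18\tau^4$ and
$|\eps_i|\le2\tau$. Moreover $\eps_1\eps_2\eps_3=2\eta\tau^2$ for some $\eta$ with $|\eta|\le\tau$. Put
$p_i=\theta_i-\pi/3$, and for a real parameter $t$ let
$$v=E\,(1-t\phi),\qquad \phi=\frac13\sum_i\eps_i\Big(p_i+\frac54p_i^2\Big).$$

\begin{lem}
We have
\begin{equation}\label{local}
\frac{x\cdot q(v)}8=1-\tau^2\,\frac{2\beta_0t-(\beta_1+\beta_2\eta)t^2}{1+\beta_3t^2\tau^2},
\end{equation}
where, with error below $10^{-5}$,
$$\beta_0=0.30311,\quad\beta_1=0.38540,\quad\beta_2=-0.04126,\quad\beta_3=0.26777.$$
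\end{lem}
\begin{proof}
Both $M(v)$ and $\sum x_iQ_i(v)$ are symmetric polynomials in $\eps$ of degree at most three. They are therefore
linear combinations of $1$, $\tau^2$ and $\eta\tau^2$, and it is enough to compute them for $\eps=(2s,-s,-s)$. In
this case $\tau^2=s^2$ and $\eta=s$. With $p=p_1$ and $r=(\theta_2-\theta_3)/\sqrt3$ we have
$$\phi=sg,\qquad g=p+\tfrac58(p^2-r^2),\qquad \sum x_iD_i^2=2(1-s)\partial_p^2+2(1+s)\partial_r^2.$$
Let $[f]=\frac23\langle E^2f\rangle$ and $\{f\}=\langle E(E-\sin2\theta_1)f\rangle-[f]$. Since
$-D_i^2E=4(E-\sin2\theta_i)$, integration by parts gives
$$\frac1{12}\sum x_iQ_i(Ef)=[f^2]+\frac14\big[(1-s)f_p^2+(1+s)f_r^2\big]+s\{f^2\},$$
while $M(Ef)=\frac32[f^2]$.

To find the moments, put $z=\pi-\theta_1$ and $\zeta=\sqrt3r$. The triangle becomes $|\zeta|<z<\pi$, and
$$E=2\sin z\,(\cos\zeta-\cos z),\qquad E-\sin2\theta_1=2\sin z\cos\zeta.$$
Direct integration gives $[1]=1$, $[p]=\{1\}=0$ and
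\begin{gather*}
[p^2]=[r^2]=\frac{\pi^2}{18}-\frac38,\qquad [p^3]=-[pr^2]=\frac{\pi^3}{135}-\frac{21}{32\pi},\\
[(p^2-r^2)^2]=\frac43\Big(\frac{\pi^4}{135}-\frac{\pi^2}8+\frac{19}{32}\Big),\qquad
\{(p^2-r^2)^2\}=\frac{5\pi^2}{54}-\frac78,\\
\{p\}=\frac5{8\pi},\qquad\{p^2\}=-\{r^2\}=\frac1{12},\qquad
\{p^3\}=3\{pr^2\}=\frac{5\pi}{24}-\frac{105}{64\pi}.
\end{gather*}
Taking $f=1-tsg$, we obtain \eqref{local} with $\beta_0=\{g\}$, $\beta_1=\frac14+\frac{25}{32}[p^2]$,
$\beta_2=\{g^2\}-\frac14$ and $\beta_3=[g^2]$.
\end{proof}

Let $\ell=\frac13\sum\sqrt{1-\eps_i/2}\le1$. Then $L^2=18\ell^2$ and $n=n_0\ell^2/\sqrt{1-\tau^2}<3$. By
\eqref{cross} we have $\Psi=8(1-\psi)$, where
$$\psi=\frac34(1-\ell^2)+\frac14\big(1-\sqrt{1-\tau^2}\big)>0.$$
For $|d|\le0.42$,
$$\sqrt{1-d}\ge1-\frac d2-\frac{d^2}8-\frac{d^3}{16}-0.06\,d^4.$$
Indeed, the omitted Taylor coefficients all have the same sign, so it suffices to check $d=0.42$. It follows that
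$1-\ell\le\frac{\tau^2}{16}(1+\frac\eta4+0.36\tau^2)$, and so
$$\frac\psi{\tau^2}\le\frac3{32}\Big(1+\frac\eta4+0.36\tau^2\Big)+\frac1{4(1+\sqrt{1-\tau^2})}
\le0.2308+\frac{3\eta}{128}.$$
In particular $\psi<0.0425$. The number $B=\beta_1+\beta_2\eta+\beta_3\psi$ thus satisfies
$0<B\le0.3968+\beta_2\eta$.

By \eqref{local}, $v$ is good if $2\beta_0t-Bt^2>\psi/\tau^2$. For $t=\beta_0/B$ this condition reads
$B\psi/\tau^2<\beta_0^2$. It holds because
$$\Big(0.2308+\frac{3\eta}{128}\Big)(0.3968+\beta_2\eta)\le0.09159+0.00023|\eta|<0.0917,$$
whereas $\beta_0^2>0.0918$.

\section{Case: $\tau>0.42$ and $h\ge1/7$}

We label points by $(u,h)$, but segments and convex hulls are always taken in the coordinates $x$. By \eqref{chart},
this is the same as taking them in the coordinates $(u,\,u^2+h^2)$. Let $\Gamma$ be the broken line through the points
$$(0,.3),\ (.1,.44),\ (.2,.6),\ (.24,.65),\ (.3,.61),\ (.4,.57),\ (.5,.56).$$
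The first four points satisfy $u^2+h^2\ge2u$. Hence any point of \eqref{chamber} above $\Gamma$ lies in the convex
hull of the last four points and the equilateral point $(1/2,\sqrt3/2)$. These five points have
$\tau^2<0.176<0.42^2$. Therefore the triangles of this section lie on or below $\Gamma$.

On the segment from $(u_1,.13)$ to $(u_1+.1,.13)$ we have $h^2\le0.13^2+0.05^2<1/49$. So it is enough to cover, in
each of the five strips $j/10\le u\le(j+1)/10$, the region between this segment and $\Gamma$.

We cut each strip into cells by segments whose two endpoints have equal $h$. The cells are listed in Table
\ref{cells}. A row with $u\in[u_1,u_2]$ and heights $h_1,h_2$ stands for the cell with the four vertices $(u_i,h_j)$.
If $h_2$ is replaced by $\Gamma$, the vertices are $(u_1,h_1)$, $(u_2,h_1)$ and the vertices of $\Gamma$ in the closed
strip. By Lemma \ref{convex}, we only need one function for each cell which is good at all its vertices.

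\begin{table}[ht]
\caption{Cells and their test functions. The last column is a lower bound for $10^3(\Psi-x\cdot q)$ at the vertices.}
\label{cells}
\small
$$\begin{array}{c|c|l|ccc|r}
u&h_1,h_2&\text{test function}&q_1&q_2&q_3&\\\hline
[0,.1]&.13,\ .2&(.03;F_{12,80},t^3)&1.4149&9.3721&9.9188&6\\
&.2,\ .3&(0;F_{9,\infty},0)&1.5357&6.5380&6.5380&16\\
&.3,\ \Gamma&(0;F_{7,\infty},0)&1.7117&4.7603&4.7603&4\\\hline
[.1,.2]&.13,\ .2&(.1;F_{12,30},t^3)&1.5494&7.8571&9.4402&5\\
&.2,\ .32&(.06;F_{8,40},t^3)&1.6704&5.1438&5.7610&2\\
&.32,\ .44&-E+4H+2H'&1.8401&3.9783&4.2303&11\\
&.44,\ \Gamma&E+6H+6H'&1.9956&3.5004&3.5004&5\\\hline
[.2,.3]&.13,\ .18&(.2;F_{12,14},t^4)&1.8884&6.6619&9.7406&14\\
&.18,\ .25&(.15;F_{8,14},t^3)&1.8196&4.6203&6.0113&12\\
&.25,\ .36&-E+5H&1.8661&3.9298&4.7250&6\\
&.36,\ .53&E+12H&2.0170&3.2973&3.8038&2\\
&.53,\ \Gamma&5E+9H+4H'&2.1443&3.1286&3.2663&2\\\hline
[.3,.4]&.13,\ .25&(.27;F_{8,6},t^4)&2.2062&4.2223&6.9666&3\\
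&.25,\ .36&-2E+5R+5H&2.0829&3.2527&4.3410&1\\
&.36,\ .5&R+H&2.1749&2.9458&3.7028&3\\
&.5,\ \Gamma&E+R+2H&2.2405&2.8773&3.3264&1\\\hline
[.4,.5]&.13,\ .25&(.45;F_{6,0},F_{6,0})&2.7175&3.4064&6.8897&6\\
&.25,\ .41&-3E+12R+2H&2.3857&2.7533&4.2518&3\\
&.41,\ \Gamma&E+14R+3H&2.3828&2.6330&3.4849&2
\end{array}$$
\end{table}

The functions of the second family in the table are built from
\begin{align*}
F_{m,l}(t)&=t^m\big(1+m(1-t)\big)\big(1+l(1-t)\big),\\
F_{m,\infty}(t)&=t^m\big(1+m(1-t)\big)(1-t).
\end{align*}
Their integrals follow from $\int_0^1t^i(1-t)^j\,dt=i!\,j!/(i+j+1)!$. With relative error below $10^{-5}$, they are
$$\begin{array}{l|lll}
f_i&N_i&P_i&G_i\\\hline
F_{12,80}&5.21532&7.11875&399.695\\
F_{12,30}&1.03980&1.38241&57.0988\\
F_{12,14}&0.389527&0.500357&14.5097\\
F_{8,40}&3.97685&6.18087&160.966\\
F_{8,14}&0.823736&1.21543&22.1786\\
F_{8,6}&0.342769&0.475903&6.51807\\
F_{6,0}&0.169231&0.223776&2.84808\\
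F_{9,\infty}&0.00134724&0.00206890&0.0869344\\
F_{7,\infty}&0.00247678&0.00423939&0.116364
\end{array}$$
For $f_i=t^m$ the three integrals are $\frac1{2m+1}$, $\frac1{2m-1}$ and $\frac{m^2+k}{2m-1}$.

The vectors $q$ in Table \ref{cells} now follow from \eqref{q} and from the bilinear forms in Section 2. The last
column is obtained by substituting the vertices into \eqref{chart} and using the printed $q$. For example, the
smallest difference occurs for $v=E+R+2H$ at $(.3,.61)$. There
$$M(v)\approx13.050,\qquad Q(v)\approx(29.239,\ 37.548,\ 43.410),\qquad x=(.7,\ .3,\ .1621).$$
This gives $x\cdot q<2.9709$, while $L\approx2.60827$ and $\Psi=L^2/3+2h/\sqrt3>2.9720$.

Each printed $q_i$ is within $5\cdot10^{-4}$ of its exact value, and $\sum|x_i|<1.3$ at every vertex. Rounding
therefore changes $x\cdot q$ by less than $10^{-3}$. So each test function is good at the vertices of its cell, and
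hence on the whole cell.

\section{Case: $h\le1/7$}

Rescale $T$ to have height $1$ and base $C=1/h\ge7$. The altitude divides the base into parts $Y=uC$ and
$X=C-Y\ge Y$. Write $\lambda(X,Y)$ for the eigenvalue, and let $j_\nu$ be the first positive zero of the Bessel
function $J_\nu$. We use two known facts.

First, by continuous Steiner symmetrization, $\lambda(C-Y,Y)$ is nonincreasing in $Y\in[0,C/2]$. See \cite{Br} and
\cite[Sections 3.2 and 4]{S2}, where its use for upper bounds is also noted. Second, Qu and Wong \cite{QW} proved
bounds for $j_\nu$ which in our notation read
\begin{equation}\label{qw}
s+\kappa s^{1/3}<\frac{j_{\pi s}}\pi<s+\kappa s^{1/3}+\frac3{10}\kappa^2s^{-1/3},\qquad s>0.
\end{equation}
In \cite{S} the upper bound is applied to a sector inside $T$. We need a test function which also uses the part of $T$
beyond the altitude.

\begin{lem}\label{bessel}
Let $X\ge5.6$ and $\nu^2=\pi^2X^2+k+\frac14$. If $(Y,d)$ is one of
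$$(0,0),\quad(.3,.11),\quad(.6,.21),\quad(1,.3),\quad(1.4,.38),$$
then $\lambda(X,Y)\le j_\nu^2/(X+d)^2$. Moreover,
\begin{equation}\label{J}
j_\nu/\pi\le Z:=X+\kappa X^{1/3}+0.225X^{-1/3}+0.21X^{-1}.
\end{equation}
\end{lem}
\begin{proof}
We have $X<\nu/\pi<X+0.192/X$ and $0.192(1+\frac\kappa3X^{-2/3})<0.21$. So \eqref{J} follows from \eqref{qw}.

Put $\Lambda=j_\nu^2/(X+d)^2$ and $f(r)=\sqrt rJ_\nu(\sqrt\Lambda\,r)$. This function is positive on $(0,X+d)$,
vanishes at $X+d$, and solves
$$-f''+\frac{\pi^2X^2+k}{r^2}f=\Lambda f.$$
Transplant to $T$ the function $v=(Y/C;\,f(Xt),\,f(X)t^m)$, where $m=4$ if $Y=1.4$ and $m=3$ otherwise. If $Y=0$, then
\eqref{slices} and integration by parts show that its Rayleigh quotient is $\Lambda$. If $Y>0$, they give
\begin{equation}\label{energy}
\frac1{f(X)^2}\int_T\big(|\nabla v|^2-\Lambda v^2\big)
=\frac{f'(X)}{f(X)}+\frac{m^2+k+\pi^2Y^2}{(2m-1)Y}-\frac{\Lambda Y}{2m+1}.
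\end{equation}

Note that $X^2/(X+d)^2>\frac78$. With \eqref{J} and $j_\nu>\pi X$, this gives $\frac78\pi^2<\Lambda<1.7\pi^2$. Define
$\omega>0$ by $\omega^2=\Lambda-\frac78\pi^2$. Then $\omega d<1.1$, and $f''+\omega^2f\ge0$ on $[X,X+d]$. For
$g(r)=\sin\omega(X+d-r)$, the function $f'g-fg'$ is nondecreasing on this interval and vanishes at its right end. Hence
$$\frac{f'(X)}{f(X)}\le-\omega\cot\omega d\le-\frac1d+0.37\,d\,\omega^2.$$
Here we used that $(1-s\cot s)/s^2$ increases on $(0,\pi)$ and is below $0.37$ at $s=1.1$. In each of the four cases
$0.37d\le Y/(2m+1)$. So \eqref{energy} is at most
$$\frac{m^2+k}{(2m-1)Y}+\pi^2Y\Big(\frac1{2m-1}-\frac{7/8}{2m+1}\Big)-\frac1d.$$
The sum of the first two terms is less than $8.59$, $4.63$, $3.25$ and $2.63$, respectively, and these numbers are less
than $1/d$. Thus \eqref{energy} is negative.
\end{proof}

Now let $Y_0$ be the largest of $0,\,.3,\,.6,\,1,\,1.4$ not exceeding $Y$, and let $d$ be the corresponding number in
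Lemma \ref{bessel}. Put $e=Y_0-d$ and $z=C^{-1/3}<0.523$. By symmetrization and the lemma, applied with
$X_0=C-Y_0\ge5.6$ in place of $X$,
$$\mu\le\frac C2\Big(\frac Z{X_0+d}\Big)^2=\frac C2+W+\frac{W^2}{2C},\qquad W=\frac{C\,(Z-X_0-d)}{C-e}>0.$$
Write $\gamma=C/(C-e)$ and $\delta=C/X_0$. Since $X_0^{1/3}\le1/z-Y_0z^2/3$, we have
$$W\le\frac\kappa z-d+\gamma\Big(0.225\,\delta^{1/3}z+\kappa\Big(e-\frac{Y_0}3\Big)z^2+(0.21\delta-de)z^3\Big).$$
The expression in the large parentheses is positive, and $\gamma,\delta$ are largest at $C=7$. Therefore
$W\le\kappa/z+\rho(z)$, where $\rho$ is the increasing polynomial given in Table \ref{thin}. With
$\bar\rho=\rho(0.523)>-0.1$, we get
\begin{equation}\label{up}
\mu\le\frac C2+\frac\kappa z+\rho(z)+\frac z2(\kappa+\bar\rho z)^2.
\end{equation}

\begin{table}[ht]
\caption{The five ranges of $Y$.}\label{thin}
\small
$$\begin{array}{c|r|r|c}
Y&\rho(z)&\sigma(z)&\Delta(0.523)>\\\hline
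0\le Y<.3&.225z+.210z^3&.744+.49z^3&.010\\
.3\le Y<.6&-.11+.235z+.081z^2+.205z^3&.566+.49z^3&.011\\
.6\le Y<1&-.21+.246z+.175z^2+.157z^3&.414+.49z^3&.016\\
1\le Y<1.4&-.30+.264z+.353z^2+.039z^3&.320+.49z^3&.021\\
1.4\le Y\le C/2&-.38+.284z+.561z^2-.146z^3&1.96z^3&.005
\end{array}$$
\end{table}

Next we bound $\Phi(n)$ from below. The function $\chi(s)=\sqrt{1+s^2}-s$ is decreasing and convex, and
$L=2C+\chi(X)+\chi(Y)$. Hence
$$n=\frac{L^2}{4C}\ge C+\chi(X)+\chi(Y)\ge C+\sigma(z),$$
with $\sigma$ as in Table \ref{thin}. In the first four rows we used $\chi(X)\ge\chi(C)\ge0.49/C$. In the last row we
used $\chi(X)+\chi(Y)\ge2\chi(C/2)\ge1.96/C$.

The number $s=(b/8-\sigma)z^3$ lies in $[0,0.144]$, and on this interval $\kappa(1-s)^{1/3}\ge\kappa-0.304s$ by
concavity. So \eqref{cross} gives
$$\Phi(n)\ge\Phi_2(C+\sigma)\ge\frac C2+\frac\kappa z+S(z),\qquad
S(z)=\sigma(z)\Big(\frac12+0.304z^2\Big)-0.306z^2.$$
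In view of \eqref{up}, it remains to show that
$$\Delta(z)=S(z)-\rho(z)-\frac z2(\kappa+\bar\rho z)^2$$
is positive on $[0,0.523]$. There the derivative of $\frac z2(\kappa+\bar\rho z)^2$ is
$\frac12(\kappa+\bar\rho z)(\kappa+3\bar\rho z)>0.28$. In the first four rows $S'<0.26$ and $\rho'>0$. In the last row
$S'\le1.36z$ and $\rho'\ge0.284+0.89z$. In all cases $\Delta$ is decreasing, and by the last column of Table
\ref{thin} it is positive. This completes the proof of \eqref{conj} and \eqref{airy}, with their equality cases.

To finish the proof of Theorem \ref{two}, consider the isosceles triangle with two unit sides meeting at an angle
$\alpha\to0$. It has $A=\frac12\sin\alpha$ and $n=1/\alpha+O(1)$. It lies in a sector of radius $1$ and angle
$\alpha$, whose first eigenvalue is $j_{\pi/\alpha}^2$. By \eqref{qw},
$$\mu\ge\frac{\sin\alpha}2\big(\alpha^{-1}+\kappa\alpha^{-1/3}\big)^2=\frac n2+\kappa n^{1/3}+O(1).$$
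Thus $\Phi_2(n)-\mu$ stays bounded as $n\to\infty$, and neither $\pi^2/16$ nor $c$ can be decreased. The equilateral
triangle shows that $b$ cannot be increased. \qed

\end{document}
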